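# Interval skew products are generically Morse–Smale

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleptsyn and Volk proved that a generic step skew product with interval fibres over a Markov shift has finitely many alternating attractors and repellers, which are bony graphs with nonzero Lyapunov exponents. We remove both the step hypothesis and the Markov hypothesis. The theorem holds for an open dense set of continuous, Hölder or smooth skew products, over any homeomorphism that has the shadowing property or is minimal, and for any fully supported ergodic measure. No partial hyperbolicity is needed. The main tool is a Sard theorem for invariant graphs over an arbitrary ergodic base. We also settle two conjectures and a question of Kleptsyn and Volk.

## 1. Introduction

### 1.1. Setting

Let $I=[0,1]$, and let $\mathcal D$ be the set of $C^1$ maps $g:I\to(0,1)$ with $g'>0$. Let $T$ be an invertible ergodic measure-preserving transformation of a probability space $(\Omega,\nu)$. A *skew product* is a map
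$$F(\omega,x)=(T\omega,f_\omega(x)),$$
where $\omega\mapsto f_\omega$ is measurable and takes values in a compact subset of $\mathcal D$. We use the metric $\sup_\omega\|f_\omega-g_\omega\|_{C^1}$. The skew product with fibre maps $f_\omega+t$ is denoted $F+t$.

In the *topological setting*, $\Omega$ is a compact metric space, $T$ is a homeomorphism, $\nu$ has full support, and $\omega\mapsto f_\omega$ is continuous. A skew product over a subshift is a *step* skew product if $f_\omega$ depends only on $\omega_0$.

A *graph* is a bounded measurable function $\gamma$ on $\Omega$. Its image is defined by $(F\gamma)(T\omega)=f_\omega(\gamma(\omega))$. Relations between graphs are meant almost everywhere. A graph *drifts up* if $F\gamma\ge\gamma+\varepsilon$ for some $\varepsilon>0$, and *drifts down* if $F\gamma\le\gamma-\varepsilon$. For continuous graphs in the topological setting, these inequalities then hold everywhere.

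An *invariant graph* is a graph $\varphi:\Omega\to I$ with $F\varphi=\varphi$. Its Lyapunov exponent is
$$\lambda(\varphi)=\int\log f'_\omega(\varphi(\omega))\,d\nu .$$

**Definition.** A *filtration* is a sequence of graphs $0=\gamma_0<\gamma_1<\dots<\gamma_{2m-1}=1$ that drift up for even indices and down for odd indices. Its *strips* are $S_j=\{\gamma_{j-1}(\omega)\le x\le\gamma_j(\omega)\}$. It is *hyperbolic* if each $S_j$ contains exactly one invariant graph $\varphi_j$, and $\lambda(\varphi_j)$ is negative for odd $j$ and positive for even $j$. We call $F$ *Morse–Smale* (for $\nu$) if it has a hyperbolic filtration.

We write $\mu_j$ for the lift of $\nu$ to $\varphi_j$. The *attractors* are $\Lambda_j=\bigcap_{k\ge0}F^kS_j$ for odd $j$. The *repellers* are $\Lambda_j=\bigcap_{k\ge0}F^{-k}S_j$ for even $j$.

### 1.2. Previous results

In this language, the main theorem of Kleptsyn and Volk [KV1] concerns a transitive subshift of finite type with a Markov measure. It says that an open dense set of step skew products have a continuous hyperbolic filtration. The attractors and repellers are bony graphs, and the attractors carry physical measures. The authors announced a version for non-step skew products and raised the question of more general base measures.

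The strongest related results that I know are the following.

* For non-step skew products over a Markov shift, the sequel [KV2] proves that the nonwandering set has measure zero for a residual set of systems. It does not give finiteness of attractors or nonzero exponents.
* Gharaei and Homburg [GH] treat step skew products that fix the endpoints of $I$.
* For *partially hyperbolic* $C^r$ skew products, $r>1$, with circle fibres over Anosov maps, Viana and Yang [VY] obtain finitely many physical measures on an open dense set. Okunev [O] and Costa and Poletti [CP] prove further results, also under partial hyperbolicity.
* Over an arbitrary base, Keller [Ke] and Anagnostopoulou and Jäger [AJ] control the number and exponents of invariant graphs when the fibre maps are *convex or concave*.

### 1.3. New results

A continuous family $(F_t)_{t\in J}$, where $J$ is a compact interval, is *transversal* if there is $c_0>0$ with $f_{t',\omega}-f_{t,\omega}\ge c_0(t'-t)$ for all $t<t'$ and all $\omega$. The basic example is $F+t$.

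**Theorem A.** *Let $(\Omega,\nu,T)$ be any invertible ergodic system.*

1. *The Morse–Smale skew products form an open set. On this set $m$ is locally constant, and the graphs $\varphi_j\in L^1(\nu)$ and their exponents vary continuously.*
2. *In every transversal family, the set of $t$ for which $F_t$ is not Morse–Smale is closed and has Lebesgue measure zero. If the derivatives $f'_{t,\omega}$ are uniformly $\alpha$-Hölder in $x$, this set has Hausdorff dimension at most $1/(1+\alpha)$.*
3. *$F$ is Morse–Smale if and only if each of its invariant graphs has nonzero exponent and is an $L^1$-limit of invariant graphs of $F+t$, both as $t\downarrow0$ and as $t\uparrow0$.*
4. *If $F$ is Morse–Smale, the $\mu_j$ are its only ergodic invariant measures projecting to $\nu$. In almost every fibre, all but $m-1$ points converge exponentially to one of the graphs $\varphi_j$ with $j$ odd.*

Recall that $T$ has the *shadowing property* if for every $\delta>0$ there is $\eta>0$ such that each finite sequence with $d(T\xi_k,\xi_{k+1})<\eta$ satisfies $d(T^k\zeta,\xi_k)\le\delta$ for some $\zeta$ and all $k$. Subshifts of finite type and Anosov diffeomorphisms have this property [B].

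Call a space of continuous skew products *natural* if its topology is at least as fine as the metric topology and, for each member $F$, the translates $F+t$ belong to it for small $|t|$ and tend to $F$ as $t\to0$. The step, continuous, Hölder and $C^r$ skew products ($1\le r\le\infty$) form natural spaces.

**Theorem B (main theorem).** *In the topological setting, suppose that $T$ has the shadowing property or is minimal. Then every Morse–Smale skew product has a continuous hyperbolic filtration, with the following properties.*

1. *Each $\Lambda_j$ is a compact bony graph: its fibres are intervals, and they are single points over an invariant dense $G_\delta$ set of full measure. Over this set, projection to $\Omega$ is a homeomorphism conjugating $F|_{\Lambda_j}$ to $T$.*
2. *The measure $\mu_j$ is the only invariant measure on $S_j$ projecting to $\nu$.*
3. *Every point outside $\bigcup\Lambda_j$ tends to an attractor in forward time. In backward time it tends to a repeller or leaves $\Omega\times I$.*
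4. *For every $\nu$-generic $\omega$, the repellers meet the fibre over $\omega$ in exactly $m-1$ points. In the $i$-th complementary interval, every point is generic for $\mu_{2i-1}$, and any two distinct orbits approach each other at the exponential rate $\lambda(\varphi_{2i-1})$.*

*In particular, these conclusions hold on an open dense subset of every natural space, and outside a closed null set of parameters in every transversal family.*

No independence, mixing, entropy or product structure is required of $\nu$.

**Corollary.**

(a) *Over a transitive $C^2$ Anosov diffeomorphism, an open dense set of skew products with $(\omega,x)\mapsto f_\omega(x)$ of class $C^r$, $1\le r\le\infty$, have finitely many physical measures. These vary continuously, and their basins have full volume. Partial hyperbolicity is not assumed.*

(b) *Over a minimal uniquely ergodic base, such as an irrational rotation, the attractors and repellers of a continuous Morse–Smale skew product are continuous graphs that attract or repel uniformly exponentially. Thus, in a transversal family, strange nonchaotic attractors are confined to a closed null set of parameters.*

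The generic set in Theorem B depends on $\nu$, and this is unavoidable (§7). For Gibbs measures, however, a single set suffices. Let $\Sigma$ be an infinite irreducible subshift of finite type. For $c>0$, let $\mathcal N_c$ be the compact set of invariant measures such that
$$\nu[aw]\ge c\,\nu[w],\qquad \nu[wa]\ge c\,\nu[w]$$
for every admissible one-symbol extension $aw$ or $wa$ of a nonempty word $w$. These measures have full support. Every fully supported Markov measure and every Gibbs measure of a Hölder potential lies in some $\mathcal N_c$.

**Theorem C.** *An open dense set of step skew products over $\Sigma$, and a residual set of continuous ones, are Morse–Smale simultaneously for all ergodic $\nu\in\bigcup_c\mathcal N_c$.*

This confirms, in a stronger form, the expectation stated in [KV2, §4] that one residual set works for all Markov measures.

Following [KV2], a *point* drifts up (down) if it lies strictly between $\gamma$ and $F\gamma$ for a continuous graph $\gamma:\Omega\to I$ that drifts up (down). The points that do neither form the closed *anchored set* $\operatorname{An}(F)$, which contains the nonwandering set. A family is *monotone* if $f_{t,\omega}(x)$ is strictly increasing in $t$. For continuous monotone families, [KV2, §4] conjectures that the following hold for all but countably many $t$.

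* **(Measure)** If $T$ has dense periodic points, then $(\nu\times\mathrm{Leb})(\operatorname{An}(F_t))=0$.
* **(Dimension)** Over $\Sigma$, we have $\dim_H\operatorname{An}(F_t)<\dim_H(\Sigma\times I)$.

**Theorem D.**

1. *The conclusion of the measure conjecture holds whenever $T$ has the shadowing property or is minimal.*
2. *The measure conjecture is false over a mixing sofic shift. The conclusion of Theorem B also fails there.*
3. *The dimension conjecture is false, even for direct products with a $C^\infty$ fibre map.*
4. *For transversal families with Hölder dependence on $\omega$, the dimension inequality holds outside a closed null set of parameters.*

**Sources of ideas.** Drifting graphs, strips, and the identification of empirical measures in §4 come from [KV1]. Integrating the logarithm of the distance between two graphs is familiar from the convex theory [Ke, AJ]. Costa and Poletti [CP] use the ordering of the invariant graphs of a single system. The new step here is to order the invariant graphs of *all* members of a family, and to apply Sard's argument to the parameter as a function of the graph.

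## 2. Graphs and strips

Extend each $f_\omega$ to a homeomorphism of $\mathbb R$ with slope $1$ outside $I$. Choose $L\ge1$ with $L^{-1}\le f'_\omega\le L$. Then $F^{-1}$ acts on $\Omega\times\mathbb R$ over $T^{-1}$, and a graph drifts up for $F$ exactly when it drifts down for $F^{-1}$. By compactness, the functions $\log f'_\omega$ on $I$ have a common concave modulus of continuity $\rho$.

We will often use **comparability**: if $\varphi$ is invariant, and $\gamma$ is a drifting graph or a different invariant graph, then $\varphi<\gamma$ or $\varphi>\gamma$. Indeed, if $\gamma$ drifts down, then $T$ maps $\{\varphi\le\gamma\}$ into $\{\varphi<\gamma\}$, and ergodicity applies. The other cases are similar.

For graphs $\varphi,\psi:\Omega\to I$ that differ almost everywhere, put
$$a(\omega)=\frac{f_\omega(\psi(\omega))-f_\omega(\varphi(\omega))}{\psi(\omega)-\varphi(\omega)},\qquad \ell=\int\log a\,d\nu .$$
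If $\varphi$ is invariant, the mean value theorem and Jensen's inequality give
$$|\ell-\lambda(\varphi)|\le\rho(\|\psi-\varphi\|_1).\tag{1}$$

**Lemma 1 (secant inequality).** *Let $\varphi$ be invariant, and let $\psi:\Omega\to I$ be a graph.*

(a) *If $\psi\neq\varphi$ is invariant, then $\ell=0$.*

(b) *If $F\psi\le\psi-\Delta$ with $\Delta>0$, then $\kappa=\Delta\big/\!\int(\psi-\varphi)\,d\nu$ lies in the closed interval with endpoints $0$ and $1-e^{\ell}$.*

*Proof.* By comparability, $\psi-\varphi$ has constant sign. Put $u=|\psi-\varphi|>0$.

(a) We have $u\circ T=au$, so
$$\frac1n\sum_{k<n}\log a\circ T^k=\frac{\log u\circ T^n-\log u}{n}.$$
The left side tends to $\ell$ almost everywhere, and the right side tends to $0$ in measure.

(b) Suppose that $\psi>\varphi$. Then $u\circ T\ge au+\Delta$. Hence $u\ge\Delta$, and $\log u$ is bounded. Integrating $\log a\le\log(u\circ T-\Delta)-\log u$ gives
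$$\ell\le\int\log(1-\Delta/u)\,d\nu\le\log(1-\kappa),$$
because $u\mapsto\log(1-\Delta/u)$ is concave. Thus $0<\kappa\le1-e^\ell$.

Suppose that $\psi<\varphi$. Then $au\ge u\circ T+\Delta$, so $u\ge\Delta/L$. In the same way,
$$\ell\ge\int\log(1+\Delta/u)\,d\nu\ge\log(1-\kappa),$$
because $u\mapsto\log(1+\Delta/u)$ is convex. Thus $1-e^\ell\le\kappa<0$. ∎

A strip $S\subset\Omega\times I$ is *trapping* if its lower boundary drifts up and its upper boundary drifts down. It is *inverse trapping* if both directions are reversed. Put $S^k=F^kS$ in the first case and $S^k=F^{-k}S$ in the second. These strips are nested, and we call $\Lambda=\bigcap S^k$ the *core*.

The boundaries of the core are monotone limits of iterates, so they are invariant graphs. In particular:
$$\text{between two ordered graphs drifting in opposite directions there is an invariant graph.}\tag{2}$$
Every invariant graph in $S$ lies in the core. Let $g_k^+(\omega)$ and $g_k^-(\omega)$ be the maximum and minimum of $\log f'_\omega$ on the fibre $S^k_\omega$.

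**Lemma 2.** *For a trapping strip, the following are equivalent:*

* *it contains exactly one invariant graph $\varphi$, and $\lambda(\varphi)<0$;*
* *$\int g_k^+\,d\nu<0$ for some $k$.*

*For an inverse trapping strip, the same holds with $\lambda(\varphi)>0$ and $\int g_k^-\,d\nu>0$. When these conditions hold, $\Lambda_\omega=\{\varphi(\omega)\}$ almost everywhere and $\int g_k^\pm\,d\nu\to\lambda(\varphi)$.*

*Proof.* If the invariant graph is unique, the two boundaries of the core coincide almost everywhere. Bounded convergence then gives $\int g_k^\pm\to\lambda(\varphi)$.

Conversely, suppose that $\int g_k^+<0$. Every invariant graph in $S$ then has negative exponent. Two different ones would have $\ell\le\int g_k^+<0$, contrary to Lemma 1(a). The inverse trapping case is the same. ∎

**Proof of Theorem A(1).** A filtration for $F$ is a filtration for every nearby $G$. For fixed $k$, the boundaries of $S_j^k$ and the functions $g_k^\pm$ depend continuously on the skew product, uniformly in $\omega$. By Lemma 2 the filtration stays hyperbolic. Moreover, for every $k$,
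$$\limsup_{G\to F}\|\varphi_j^G-\varphi_j^F\|_1\le\int|(S_j^k)_\omega|\,d\nu,$$
and the right side tends to $0$ as $k\to\infty$. Continuity of the exponents follows. ∎

**Lemma 3.** *Let $F$ have a hyperbolic filtration. Discard an invariant null set so that the order and drift inequalities hold everywhere.*

(a) *Every invariant probability projecting to $\nu$ is a convex combination of the $\mu_j$.*

(b) *For even $j$, a point of $S_j$ above (below) $\Lambda_j$ eventually enters $S_{j+1}$ (respectively $S_{j-1}$). For odd $j$ the same holds under $F^{-1}$, except that the point leaves $\Omega\times I$ if there is no such strip.*

(c) *Suppose that, for all strips and all $k$, the Birkhoff averages of $g_k^\pm$ at $\omega$ converge to their integrals. Then each repeller meets the fibre over $\omega$ in one point. Orbits from the $i$-th complementary interval enter $S_{2i-1}$, and distinct ones approach each other at the exponential rate $\lambda(\varphi_{2i-1})$.*

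*Proof.* (a) An invariant measure gives the same mass to $S_j^k$ for all $k$, so it is carried by the cores. If it projects to $\nu$, it is therefore carried by the graphs $\varphi_j$. Its restriction to each graph projects to an invariant measure absolutely continuous with respect to $\nu$, hence to a multiple of $\nu$.

(b) Let $j$ be even. A point of $S_j$ above $\Lambda_j$ lies above $F^{-k}\gamma_j$ for some $k$. Its $k$-th image lies above $\gamma_j$. It remains below $\gamma_{j+1}$, which drifts down. The other cases are symmetric.

(c) While two points of one fibre lie in $S_j^k$, each step multiplies their distance by a factor between $e^{g_k^-}$ and $e^{g_k^+}$. Two points of a repeller over $\omega$ would therefore separate without bound, which is impossible.

By (b), points of the $i$-th complementary interval enter $S_{2i-1}$. They then eventually stay in each $S^k_{2i-1}$. The upper and lower exponential rates of their distance lie between $\int g_k^-$ and $\int g_k^+$. Let $k\to\infty$. ∎

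Lemma 3 and Birkhoff's theorem prove Theorem A(4).

## 3. A Sard theorem for invariant graphs

We prove Theorem A(2) and A(3). Rescale the parameter so that $c_0=1$. The fibre maps of the whole family lie in a compact subset of $\mathcal D$, so $L$ and $\rho$ can be chosen independently of $t$.

**Step 1: the parameter is a function of the mean height.** Consider all pairs $(t,\varphi)$ with $\varphi$ invariant for $F_t$. If $(t',\psi)$ is another such pair and $t'>t$, then
$$F_t\psi\le\psi-(t'-t).$$
By comparability, the graphs of any two different pairs are strictly ordered. Hence a pair is determined by the number $s=\int\varphi\,d\nu$.

Let $K\subset[0,1]$ be the set of these numbers. For $s\in K$, denote the corresponding pair by $(\tau(s),\phi_s)$ and its exponent by $\lambda(s)$. If $s<s'$, then $\phi_s<\phi_{s'}$ and $\|\phi_s-\phi_{s'}\|_1=s'-s$.

The set $K$ is compact. Indeed, if $s_n\in K$ converges monotonically to $s$, then $\phi_{s_n}$ converges almost everywhere. Along a subsequence $\tau(s_n)$ tends to some $t\in J$. The limit graph is $F_t$-invariant and has integral $s$.

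**Step 2: the slopes of $\tau$.** For distinct $s,s'\in K$, let $\ell(s,s')$ be the quantity $\ell$ for $\phi_s$ and $\phi_{s'}$, computed at the smaller of the two parameters. By Lemma 1,
$$\frac{\tau(s')-\tau(s)}{s'-s}\quad\text{lies between } 0 \text{ and } 1-e^{\ell(s,s')},\tag{3}$$
and this quotient vanishes only if $\ell(s,s')=0$.

Since $|\ell|\le\log L$, the function $\tau$ is Lipschitz. It follows that $\lambda$ is continuous on $K$. By (1), $\ell(s,s')\to\lambda(s)$ as $s'\to s$. Consequently:

**(∗)** If $\lambda(s)\ne0$, then for all $s'\in K\setminus\{s\}$ close to $s$, the quotient in (3) is nonzero and has the sign of $-\lambda(s)$.

**Step 3: critical values.** Put $Z=\{s\in K:\lambda(s)=0\}$. By (1) and (3), for $s,s'\in Z$,
$$|\tau(s)-\tau(s')|\le\big(e^{\rho(|s-s'|)}-1\big)\,|s-s'|.$$
Divide $[0,1]$ into $n$ equal intervals. Then $\tau(Z)$ is covered by $n$ sets of diameter at most $(e^{\rho(1/n)}-1)/n$, so it has measure zero. In the Hölder case these diameters are $O(n^{-1-\alpha})$, which gives $\dim_H\tau(Z)\le1/(1+\alpha)$.

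Let $Z'$ be the set of points of $K$ that are not limits of $K$ from both sides. They are endpoints of components of $\mathbb R\setminus K$, so $Z'$ is countable.

**Step 4: every $t\notin\tau(Z\cup Z')$ is a Morse–Smale parameter.** The set $\tau^{-1}(t)$ is compact, nonempty by (2), and discrete by (∗). Write it as $s_1<\dots<s_n$. The graphs $\phi_{s_i}$ are all the invariant graphs of $F_t$.

Since $s_i\notin Z'$, we can choose $s_i^-<s_i<s_i^+$ in $K$, so close to $s_i$ that (∗) applies and the intervals $[s_i^-,s_i^+]$ are disjoint. Under $F_t$, the graph $\phi_s$ drifts up if $\tau(s)<t$ and down if $\tau(s)>t$. By (∗), the strip between $\phi_{s_i^-}$ and $\phi_{s_i^+}$ is therefore trapping if $\lambda(s_i)<0$, and inverse trapping if $\lambda(s_i)>0$.

There is no $F_t$-invariant graph between $\phi_{s_i^+}$ and $\phi_{s_{i+1}^-}$. By (2), these two graphs drift in the same direction. For the same reason, $\phi_{s_1^-}$ drifts up, as the constant $0$ does, and $\phi_{s_n^+}$ drifts down, as the constant $1$ does.

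The signs of $\lambda(s_i)$ thus alternate, starting and ending with a negative sign. Hence
$$0<\phi_{s_1^+}<\dots<\phi_{s_{n-1}^+}<1$$
is a hyperbolic filtration.

The exceptional parameters therefore lie in $\tau(Z)\cup\tau(Z')$, and they form a closed set by A(1). This proves A(2).

The condition in A(3) is necessary by A(1). Conversely, assume it and consider the family $F+t$. No point of $\tau^{-1}(0)$ lies in $Z$. Each is approached both by points with $\tau>0$ and by points with $\tau<0$. By (∗), these lie on opposite sides of it. So $0\notin\tau(Z\cup Z')$, and Step 4 applies. ∎

## 4. Continuous filtrations

The filtration just constructed is only measurable. The next lemma makes it continuous. Its shadowing case is a Lipschitz form of Conley's construction of trapping regions from pseudo-orbits. Its minimal case is a variant of the trapping-annulus result of Bjerklöv and Jäger [BJ]; see also [G].

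**Lemma 4.** *Let $T$ and $\nu$ be as in Theorem B. Let $H(\omega,x)=(T\omega,h_\omega(x))$ be a homeomorphism of $\Omega\times\mathbb R$ with increasing fibre maps. Suppose that a continuous graph $\gamma$ drifts up, a measurable graph $\psi$ drifts down, and $\gamma\le\psi$. Then there is a continuous graph $\beta>\gamma$ that drifts down and satisfies $\beta\le\psi$ on a set of positive measure.*

*Proof.* Choose $\varepsilon>0$ with $H\psi\le\psi-3\varepsilon$, and write $H_s=H+s$. The continuous functions $H_{2\varepsilon}^n\gamma$ increase with $n$ and are at most $\psi$ almost everywhere. By full support they are uniformly bounded everywhere. Their limit $v$ is lower semicontinuous and satisfies, everywhere,
$$Hv=v-2\varepsilon,\qquad v\ge\gamma+2\varepsilon .$$
Also, almost everywhere,
$$\psi\ge H\psi+3\varepsilon\ge Hv+3\varepsilon=v+\varepsilon.\tag{4}$$
By Baire's theorem, $v$ has a continuity point $\omega_*$.

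*The shadowing case.* Put $M_0=\min\gamma$ and $M=\sup v$. Choose $\delta>0$ such that:

* $v$ oscillates by at most $\varepsilon$ on the closed ball $B(\omega_*,2\delta)$;
* if $d(\omega,\omega')\le\delta$, then $|\gamma(\omega)-\gamma(\omega')|\le\varepsilon$, and $|h_\omega-h_{\omega'}|\le\varepsilon$ on $[M_0,M]$.

Let $\eta$ be a shadowing constant for $\delta$. Choose $Q$ with $Q\eta>\max_\omega h_\omega(M)+\varepsilon-M_0$. Define $\beta_0=\gamma$ and
$$\beta_{n+1}(\omega)=\max_{\xi\in\Omega}\big[h_\xi(\beta_n(\xi))+\varepsilon-Q\,d(T\xi,\omega)\big].$$
Each $\beta_{n+1}$ is $Q$-Lipschitz, and $\beta_{n+1}\ge H\beta_n+\varepsilon$. In particular $\beta_1>\beta_0$. Since the recursion preserves order, the sequence increases. We claim that
$$\beta_n(\omega)\le\sup_{B(\omega,\delta)}v.\tag{5}$$

This is clear for $n=0$. Assume it for all indices $k<n$, so that $\beta_k\le M$ for these $k$. Put $\xi_n=\omega$. Going backwards, let $\xi_k$ attain the maximum that defines $\beta_{k+1}(\xi_{k+1})$. Since $\beta_{k+1}\ge M_0$, the choice of $Q$ gives $d(T\xi_k,\xi_{k+1})<\eta$. Let $\zeta$ shadow this sequence.

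We have $\beta_0(\xi_0)\le\gamma(\zeta)+\varepsilon\le v(\zeta)$. If $\beta_k(\xi_k)\le v(T^k\zeta)$, then
$$\beta_{k+1}(\xi_{k+1})\le h_{\xi_k}(v(T^k\zeta))+\varepsilon\le h_{T^k\zeta}(v(T^k\zeta))+2\varepsilon=v(T^{k+1}\zeta).$$
Thus $\beta_n(\omega)\le v(T^n\zeta)$, which proves (5).

The limit $\beta=\lim\beta_n$ is Lipschitz and satisfies $\beta\ge H\beta+\varepsilon$. By (4) and (5), $\beta\le v+\varepsilon\le\psi$ almost everywhere on $B(\omega_*,\delta)$. This ball has positive measure.

*The minimal case.* Let $\bar v$ be the upper semicontinuous envelope of $v$. Then $H\bar v=\bar v-2\varepsilon$. The sets $O_n=\{H^n\bar v<v\}$ are open and increasing, $TO_n\subset O_{n+1}$, and $\omega_*\in O_1$. By minimality and compactness, $O_N=\Omega$ for some $N\ge1$.

Write $\bar v$ as a decreasing limit of continuous functions. By compactness, one of them, say $b$, satisfies $H^Nb<v\le b$ everywhere. The lower semicontinuous function $v-H^Nb$ has a positive minimum. Hence $H_s^Nb<v\le b$ for some $s>0$. Put
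$$\beta=\min_{1\le i\le N}H_s^ib .$$
Since $H_s^{N+1}b\le H_sb$, we have $H_s\beta\le\beta$, so $\beta$ drifts down. Finally, $\gamma+s\le\beta<v\le\psi$. ∎

**Proof of Theorem B.** Let $(\psi_j)$ be a measurable hyperbolic filtration, with invariant graphs $\varphi_j$. Starting from $\gamma_0=0$, we construct continuous graphs $\gamma_j$ for $1\le j\le2m-2$. Each will drift in the same direction as $\psi_j$ and satisfy $\varphi_j<\gamma_j<\varphi_{j+1}$.

Given $\gamma_{j-1}$, let $H=F$ if $j$ is odd and $H=F^{-1}$ if $j$ is even. Both shadowing and minimality pass to $T^{-1}$. The strip between $\gamma_{j-1}$ and $\psi_j$ is trapping for $H$, and its only invariant graph is $\varphi_j$. Hence $H^n\gamma_{j-1}\uparrow\varphi_j$.

Let $\beta$ be given by Lemma 4 for $\gamma_{j-1}$ and $\psi_j$. Since $\beta\ge H^n\beta\ge H^n\gamma_{j-1}$, we have $\beta\ge\varphi_j$. On a set of positive measure, $\beta\le\psi_j<\varphi_{j+1}$. By comparability, $\varphi_j<\beta<\varphi_{j+1}$ almost everywhere. By full support, $\beta$ takes values in $I$. Set $\gamma_j=\beta$.

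With $\gamma_{2m-1}=1$, this is a continuous hyperbolic filtration. We now check the four properties.

(1) The set $\Lambda_j$ is compact and invariant, with interval fibres. The length of its fibres is upper semicontinuous, so it vanishes on an invariant $G_\delta$ set. By Lemma 2 this set has full measure, and hence is dense. Compactness of $\Lambda_j$ makes the inverse of the projection continuous on it.

(2) and (3) follow from Lemma 3(a) and 3(b). No null set has to be discarded here.

(4) The functions $g_k^\pm$ are now continuous, so Lemma 3(c) applies at every $\nu$-generic $\omega$. Suppose that the orbit of $(\omega,x)$ enters the trapping strip $S_j$. Every limit of its empirical measures is invariant, projects to $\nu$, and is carried by $S_j$. By (2) it equals $\mu_j$.

The last assertion follows from Theorem A(1) and A(2), using the family $F+t$ for density. ∎

**Proof of the Corollary.** For (a), take $\nu$ to be the SRB measure of the base. It is ergodic and fully supported, and volume-almost every point is $\nu$-generic [B]. Apply Theorems B(4) and A(1).

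For (b), the Birkhoff averages of the continuous functions $g_k^\pm$ converge uniformly. The estimate in the proof of Lemma 3(c) then shows that the fibres of $S_j^n$ shrink uniformly exponentially. ∎

## 5. Proof of Theorem C

Fix a fully supported ergodic measure $\nu_0$ on $\Sigma$. Let $\mathcal U$ be the set of step skew products $(f_i)$ that are Morse–Smale for $\nu_0$ and admit no points $a_i\in I$ with
$$f_i(a_i)=a_j\quad\text{for all admissible pairs } ij.\tag{6}$$
Excluding (6) is the third genericity condition of [KV1].

**The set $\mathcal U$ is open and dense among step skew products.** Solvability of (6) is a closed condition. Since $\Sigma$ is infinite, some symbol has two different successors $j,j'$. Every solution therefore lies in the hyperplane $a_j=a_{j'}$.

Choose a successor $j(i)$ of each symbol $i$. If (6) is solvable for the maps $f_i+t_i$, then $t_i=a_{j(i)}-f_i(a_i)$. Thus $(t_i)$ lies in a Lipschitz image of a subset of a hyperplane, which is a null set. Together with Theorem A, this proves the claim.

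**For $F\in\mathcal U$ and $c>0$, all continuous skew products near $F$ are Morse–Smale for all ergodic $\nu\in\mathcal N_c$.** Take a continuous hyperbolic filtration for $\nu_0$. Approximate it by a filtration depending only on $\omega_{-p},\dots,\omega_p$. By (2), each new strip still contains an invariant graph, and hence exactly one.

Let $S$ be one of its trapping strips. For $n>p$, the interval $S^n_\omega$ depends only on $\omega_{-n-p},\dots,\omega_{-1}$. Since (6) has no solution, the invariant graph in $S$ is not a function of $\omega_0$. So there are $\omega,\omega'$ with $\omega_0=\omega'_0$, and $n>p$, such that $S^n_\omega\cap S^n_{\omega'}=\emptyset$.

Append to the two relevant past words a common word leading to any prescribed symbol $j$. The resulting intervals are still disjoint. Extend all these words to the left to a common length $q$. We obtain:

**(†)** For each symbol $j$ and each $y\in\mathbb R$, there is a word $w$ of length $q$, with $wj$ admissible, such that $y\notin S^q_\omega$ whenever $\omega_{-q}\dots\omega_{-1}=w$.

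We now use Kudryashov's covering argument [Ku], as in [KV1]. Fix $x\in I$ and $\nu\in\mathcal N_c$, not necessarily ergodic. The sets $B_n=\{\omega:x\in S^n_\omega\}$ decrease. For $n>p$, the set $B_n$ is a union of cylinders on the coordinates $-N,\dots,-1$, where $N=n+p$.

On each such cylinder, the $N$-th preimage $y$ of $x$ is constant. Prefix the word given by (†) for $\omega_{-N}$ and $y$. This gives a subcylinder of relative measure at least $c^q$ that misses $B_{N+q}$. Hence
$$\nu(B_{n+p+q})\le(1-c^q)\,\nu(B_n).$$
Integrating over $x$ gives $\int|S^n_\omega|\,d\nu\le Ce^{-bn}$ for some $C,b>0$.

In particular, the core has one-point fibres $\nu$-almost everywhere. So $\int g_k^+\,d\nu$ and $\int g_k^-\,d\nu$ have a common limit $\lambda$. From $|S^{k+1}_{T\omega}|\ge e^{g_k^-(\omega)}|S^k_\omega|$ and Jensen's inequality,
$$\int\log|S_\omega|\,d\nu+\sum_{k<n}\int g_k^-\,d\nu\le\int\log|S^n_\omega|\,d\nu\le\log C-bn .$$
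Thus $\lambda\le-b$.

The open sets $\{\nu:\int g_k^+\,d\nu<0\}$ increase with $k$ and cover the compact set $\mathcal N_c$. Therefore $\max_{\nu\in\mathcal N_c}\int g_k^+\,d\nu<0$ for some $k$. This inequality persists for all continuous skew products near $F$.

For an inverse trapping strip, reverse time. Its invariant graph is not a function of $\omega_{-1}$, since invariance would then make it a function of $\omega_0$. The same argument gives $\min_{\nu\in\mathcal N_c}\int g_k^-\,d\nu>0$ for some $k$. Lemma 2 now proves the claim, and with it the assertion about step skew products.

Finally, skew products depending on finitely many coordinates are dense among continuous ones. They are step skew products over higher block presentations of $\Sigma$, and recoding preserves the inequalities defining $\mathcal N_c$. So for each $c$, an open dense set of continuous skew products works for all ergodic $\nu\in\mathcal N_c$. Intersect these sets over $c=1/n$. ∎

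## 6. Proof of Theorem D

If $F$ has a continuous hyperbolic filtration, then
$$\operatorname{An}(F)\subset\bigcup_j\Lambda_j\ \cup\ (\Omega\times\{0,1\}).\tag{7}$$
Indeed, any other point lies either strictly between two consecutive iterates of some $\gamma_j$, or on an iterate with values in $(0,1)$. In the first case it drifts by definition. In the second, shift that iterate slightly against its direction of drift. By (7) and Fubini's theorem, $\operatorname{An}(F)$ is $(\nu\times\mathrm{Leb})$-null.

**Part 1.** We use the comparison argument of [KV2]. For $t<t'$, Theorem A gives a Morse–Smale translate $G$ of $F_t$ lying strictly between $F_t$ and $F_{t'}$. A point drifting up for $G$ drifts up for $F_{t'}$. A point drifting down for $G$ drifts down for $F_t$. Hence
$$\operatorname{An}(F_t)\cap\operatorname{An}(F_{t'})\subset\operatorname{An}(G),$$
and the right side is null by Theorem B and (7). The sets $\operatorname{An}(F_t)$ are thus pairwise disjoint modulo null sets. Only countably many can have positive measure.

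**Part 2.** Let $\Omega\subset\{-1,0,1\}^{\mathbb Z}$ consist of the sequences whose nonzero symbols alternate in sign. This is a mixing sofic shift. It has dense periodic points and fully supported ergodic measures. Put
$$U_0=U_1=[0,\tfrac15],\qquad U_2=[\tfrac25,\tfrac35],\qquad U_3=U_4=[\tfrac45,1].$$
Consider the nonempty open set of continuous skew products satisfying
$$f_\omega(U_i)\subset\operatorname{int}U_{i+\omega_0},\qquad i=1,2,3.$$
Let $o$ be the zero sequence, and let $Y=\{\omega:\omega_{-1}=1\}$.

Let $\beta:\Omega\to I$ be continuous and drift down. Then the region $\{x\le\beta(\omega)\}$ is forward invariant. Suppose that $\beta\ge\min U_i$ near $o$, where $i\in\{1,2\}$. Take the base orbit whose only nonzero symbol is a single $1$, and start at height $\min U_i$ in the distant past. As the base orbit returns to $o$, the height stays in a compact subset of $\operatorname{int}U_{i+1}$. Hence $\beta(o)>\min U_{i+1}$. Applying this twice gives $\beta>4/5$ near $o$.

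Now let $\omega\in Y$ have $\omega_n=0$ for all sufficiently negative $n$. Start at height $4/5$ in the distant past. Because the signs alternate, the height stays in $U_2\cup U_3$, and it lies in $U_3$ after each symbol $1$. Hence $\beta(\omega)\ge4/5$. Such $\omega$ are dense in $Y$, so $\beta\ge4/5$ on $Y$.

Symmetrically, a continuous graph $\gamma$ that drifts up satisfies $\gamma<1/5$ near $o$. Orbits starting in $U_1$ stay in $U_1\cup U_2$, so $\gamma\le3/5$ everywhere.

These bounds also apply to $F\beta$ and $F\gamma$. Therefore
$$Y\times[\tfrac35,\tfrac45]\subset\operatorname{An}(F).$$
This set has positive measure for every fully supported $\nu$. The same inclusion holds for $F+t$ for all small $t$, which disproves the conjecture. By (7), no $F$ in this open set has a continuous hyperbolic filtration.

**Part 3.** As in [KV2], $\Sigma$ has the metric $d(\omega,\omega')=2^{-\min\{|n|:\,\omega_n\ne\omega_n'\}}$. Let $\nu$ be its measure of maximal entropy, and put $D=2h_{\rm top}/\log2$. Cylinders on the coordinates $-n,\dots,n$ have measure comparable to $2^{-Dn}$. Thus $\dim_H(\Sigma\times I)=D+1$.

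Take a binary Cantor set $\mathcal C\subset[1/4,3/4]$ whose level-$n$ intervals have length at least a constant times $2^{-n}$. Let $b_k$ be a smooth function equal, on each interval of level $k^2$, to the last digit of that interval's address. Choose $c_k>0$ decreasing so fast that $c_k>\sum_{i>k}c_i$ and that $h=\sum c_kb_k$ is $C^\infty$ and $C^1$-small. Let $f_0\in\mathcal D$ be smooth and equal to the identity on $[1/4,3/4]$. Put
$$F_t=T\times(f_0-h+t).$$

For $e\in\{0,1\}^{\mathbb N}$, let $\mathcal C_e$ be the set of points of $\mathcal C$ whose digit in position $k^2$ is $e_k$ for every $k$. Its uniform measure gives mass at most $2^{-n+\sqrt n}$ to each level-$n$ interval. The mass distribution principle gives $\dim_H(\Sigma\times\mathcal C_e)=D+1$.

At the parameter $t_e=\sum c_ke_k$, the fibre map fixes $\mathcal C_e$ pointwise. So $\Sigma\times\mathcal C_e$ is nonwandering, hence anchored. There are uncountably many distinct values $t_e$.

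**Part 4.** Keep the same $\nu$. By Theorems A and B and (7), it suffices to prove $\dim_H\Lambda_j<D+1$ for a Morse–Smale $F$ satisfying $\|f_\omega-f_{\omega'}\|_{C^0}\le C\,d(\omega,\omega')^\theta$. As in §5, take the filtration locally constant. We treat a trapping strip $S$; the other case follows by reversing time.

Choose $k$ with $\int g_k^+\,d\nu<0$. For a Markov measure, the probability that a Birkhoff average of a continuous function exceeds its mean by a fixed amount decays exponentially. This follows from the large deviation bound for finite irreducible Markov chains by uniform approximation. Applying it to $g_k^+$ gives
$$\int|S^l_\omega|\,d\nu\le Ce^{-bl}\quad\text{for some } b>0.$$

Put $l=\lfloor\delta n\rfloor$. On a cylinder $W$ on the coordinates $-n,\dots,n$, the endpoints of $S^l_\omega$ vary by at most $ClL^l2^{-\theta(n-l)}$ when $n$ is large. For small fixed $\delta>0$, this is at most $Ce^{-b'n}$ with $b'>0$. Over $W$, the core therefore lies in the product of $W$ and an interval of length at most
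$$\nu(W)^{-1}\int_W|S^l_\omega|\,d\nu+2Ce^{-b'n}.$$
Summing over $W$, we cover the core by $O\big(2^{Dn}(1+2^ne^{-b''n})\big)$ sets of diameter $O(2^{-n})$, where $b''>0$. Its upper box dimension is less than $D+1$. ∎

## 7. Two sharpness examples

**"Closed and null" is optimal in Theorem A(2).** Let $E\subset(-1/4,1/4)$ be any compact null set. Choose a continuous function $w:[-1/4,1/4]\to[3/2,\infty]$ with $w=\infty$ on $E$ and $\int w=1$. Let $h:I\to[-1/4,1/4]$ be the inverse of $t\mapsto\int_{-1/4}^tw$. Then $h$ is $C^1$, with $h'=1/(w\circ h)\le2/3$. So $f=\mathrm{id}-h$ lies in $\mathcal D$. For every $t\in E$, the map $f+t$ has the neutral fixed point $h^{-1}(t)$. Hence $T\times(f+t)$ is not Morse–Smale.

**No generic set works for all fully supported ergodic measures.** Work over the full shift on $\{0,1,2\}$, and let $V=[0.45,0.55]$. Consider the nonempty open set of step skew products such that:

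* $f_0'<1$ and $f_0(I)\subset\operatorname{int}V$;
* $f_1',f_2'>5/4$ on $V$;
* each point of $V$ is sent into $\operatorname{int}V$ by $f_1$ or $f_2$.

Fix such an $F$. Let $X$ be the compact shift-invariant set of sequences $(y_n,\omega_n,x_n)_{n\in\mathbb Z}$, with $y_n\in\{0,1,2,*\}$ and $x_n\in I$, satisfying
$$x_{n+1}=f_{\omega_n}(x_n),\qquad \omega_n=y_n\ \text{ if }y_n\ne *,\qquad f'_{\omega_n}(x_n)\ge\tfrac54\ \text{ if }y_{n-1}=y_n=*.$$
Every sequence $(y_n)$ occurs. At a star, use $f_0$ if $x_n\notin V$, and otherwise use $f_1$ or $f_2$ to stay in $V$. Compactness gives a two-sided solution.

Take a fully supported Bernoulli measure on the sequences $(y_n)$ in which $*$ has probability $p$, and lift it to an ergodic measure on $X$. The law $\nu$ of $\omega$ is ergodic and fully supported. The law of $(\omega,x_0)$ is $F$-invariant, with fibre exponent at least
$$p^2\log\tfrac54-(1-p^2)\log L.$$
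This is positive for $p$ close to $1$. If $F$ were Morse–Smale for $\nu$, Lemma 3(a) would force $m\ge2$. By Theorem B there would be two disjoint continuous trapping strips. Their fibres over the zero sequence would give the contraction $f_0$ two fixed points, which is impossible.
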